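# The Halpern–Shoham Interval Temporal Logic Is Not Finitely Axiomatisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hilbert-style calculi for the Halpern–Shoham interval temporal logic HS. The known finite complete calculi use irreflexivity rules, and we prove that no finite set of axioms can replace these rules. More precisely, the HS-logic of an elementary class of linear orders is finitely axiomatisable if and only if the orders in the class have bounded finite size. Thus the logics of all linear orders, of the dense orders, of the discrete orders and of the rationals are not finitely axiomatisable. This holds under the reflexive and the irreflexive semantics, with or without punctual intervals, and in every fragment with the operators *Begins* and *Ends*. The obstruction is already present in the Horn fragment: every sound finite calculus fails to refute some unsatisfiable Horn formula.

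## 1. Introduction

This paper is about the axiomatisation problem for the interval temporal logic HS of Halpern and Shoham [1991]. Formulas of HS are evaluated at intervals of a linear order. There is a modal operator for each of Allen's [1983] relations *After*, *Begins*, *Ends*, *During*, *Later*, *Overlaps*, and for their inverses.

Halpern and Shoham proved that HS is undecidable. It remains so with only *Begins* and *Ends* [Lodaya 2000], and with only Horn formulas, whichever semantics is chosen [Bresolin et al. 2017]. In the absence of a decision procedure, one asks for a complete calculus. Over $\mathbb Z$ and $\mathbb R$ there is none, as validity is $\Pi^1_1$-hard [Halpern and Shoham 1991]. But over all linear orders, the dense orders, the discrete orders or $\mathbb Q$, the valid formulas are recursively enumerable, by translation into first-order logic. Can they be derived from finitely many axioms? Earlier work approaches this question from several sides (see also the survey by Goranko et al. [2004]):

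- *Adding rules.* Venema [1990] gave finite complete calculi for HS over several classes, including all linear orders and $\mathbb Q$. They use irreflexivity rules in the style of Gabbay [1981], whose side conditions allow a fresh variable to name an endpoint.
- *Removing operators.* Neighbourhood logics, based on *After* and its inverse, have ordinary finite axiomatisations [Goranko et al. 2003].
- *Adding binary operators.* Hodkinson et al. [2008] proved that the stronger logic CDT and many of its fragments are not finitely axiomatisable. Their proof uses binary operators such as *chop*, which HS lacks.
- *Two-dimensional products.* Non-finite axiomatisability is known for products such as $\mathbf{K4.3}\times\mathbf K$ [Kurucz and Marcelino 2012] and $\mathbf{Diff}\times\mathbf{Diff}$ [Hampson et al. 2020]. Unlike HS, these logics do not have a linear order with forward and backward operators in each dimension.

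To the best of our knowledge, the question has remained open for HS itself.

**Our contribution.** We answer it in the negative, for every first-order definable class of timelines that has an infinite member. Table I summarises the situation.

| Class of timelines | Finitely axiomatisable? |
|---|---|
| all linear orders; dense; discrete; $\mathbb Q$ | **no** (Cor. 4.8) |
| any elementary class with an infinite member | **no** (Thm. 4.1) |
| partial orders with linear intervals | **no** (Cor. 4.8) |
| orders of bounded finite size | yes [Baker 1977] |
| $\mathbb Z$; $\mathbb R$ | no, not even r.e. [Halpern and Shoham 1991] |

*Table I. Finite axiomatisability of HS. The entries in bold also hold for all fragments with Begins and Ends.*

The proof has two parts.

- We write down Horn formulas $\Phi_n$ that describe $n+1$ levels of horizontal and vertical segments in the plane. The segments of level 0 are full rows, and each level confines the following ones. The formula demands one crossing, at the top levels, that this confinement rules out (Theorem 3.1).
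- We build Kripke frames that satisfy $\Phi_n$ and validate any given finite set of sound axioms once $n$ is large enough (Theorem 4.1). The reason is that the confinement has to be traced down to level 0, and a fixed axiom can follow it through only boundedly many levels.

## 2. Semantics and notation

An *interval* of a linear order $T$ is a pair $\langle x,y\rangle$ with $x\le y$. It is *punctual* if $x=y$. We set

- $\langle x,y\rangle\,\mathsf B\,\langle x',y'\rangle$ iff $x=x'$ and $y'<y$;
- $\langle x,y\rangle\,\mathsf E\,\langle x',y'\rangle$ iff $x<x'$ and $y=y'$.

Following Venema [1990], we picture intervals as points of the plane. Then $\mathsf E$ moves right along a row, and $\mathsf B$ moves down a column.

A *basic frame* is any set with two binary relations $\mathsf B$ and $\mathsf E$. The intervals of $T$ form a basic frame $\mathfrak F_T$. *Basic formulas* are built from variables using the Booleans and diamonds for $\mathsf B$, $\mathsf E$ and their converses $\bar{\mathsf B}$, $\bar{\mathsf E}$, with the usual Kripke semantics. We write $\langle \mathsf R\rangle^+\varphi$ for $\varphi\lor\langle \mathsf R\rangle\varphi$, and $[\mathsf R]^+$ for the dual. The formula $\pi=[\mathsf B]\bot$ defines the punctual intervals.

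Each of Allen's relations has an irreflexive and a reflexive reading [Bresolin et al. 2017]. In both cases, $\langle\mathsf R\rangle p$ is given by a basic formula:

| $\mathsf R$ | irreflexive | reflexive |
|---|---|---|
| $\mathsf B,\mathsf E,\bar{\mathsf B},\bar{\mathsf E}$ | $\langle \mathsf R\rangle p$ | $\langle \mathsf R\rangle^+p$ |
| $\mathsf A$ | $\langle \mathsf E\rangle^+(\pi\land\langle\bar{\mathsf B}\rangle p)$ | $\langle \mathsf E\rangle^+(\pi\land\langle\bar{\mathsf B}\rangle^+ p)$ |
| $\mathsf L$ | $\langle \mathsf E\rangle^+(\pi\land\langle\bar{\mathsf B}\rangle\langle \mathsf E\rangle p)$ | $\langle \mathsf E\rangle^+(\pi\land\langle\bar{\mathsf B}\rangle^+\langle \mathsf E\rangle^+ p)$ |
| $\mathsf O$ | $\langle \mathsf E\rangle(\neg\pi\land\langle\bar{\mathsf B}\rangle p)$ | $\langle \mathsf E\rangle^+\langle\bar{\mathsf B}\rangle^+ p$ |
| $\mathsf D$ | $\langle \mathsf B\rangle\langle \mathsf E\rangle p$ | $\langle \mathsf B\rangle^+\langle \mathsf E\rangle^+p$ |
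| $\bar{\mathsf D}$ | $\langle\bar{\mathsf B}\rangle\langle\bar{\mathsf E}\rangle p$ | $\langle\bar{\mathsf B}\rangle^+\langle\bar{\mathsf E}\rangle^+p$ |

For $\bar{\mathsf A}$, $\bar{\mathsf L}$ and $\bar{\mathsf O}$, swap $\mathsf B$ and $\mathsf E$ in the entries for $\mathsf A$, $\mathsf L$ and $\mathsf O$.

A *setting* consists of a set of Allen's relations containing $\mathsf B$ and $\mathsf E$, a reading for each of them, and a decision whether to allow punctual intervals. **We fix an arbitrary setting.**

Every entry of the table defines a binary relation on any basic frame $\mathfrak G$. Let $\mathfrak G^\dagger$ be the frame with the relations selected by the setting, restricted to the worlds satisfying $\neg\pi$ if punctual intervals are disallowed. For $\mathfrak G=\mathfrak F_T$, this is the usual semantics. Unfolding the table turns each formula $\varphi$ of the setting into a basic formula $\varphi^\dagger$ such that

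$$\varphi\text{ is valid in }\mathfrak G^\dagger\quad\text{iff}\quad\varphi^\dagger\text{ is valid in }\mathfrak G.\tag{$\dagger$}$$

For a class $\mathcal C$ of linear orders, $\operatorname{Log}\mathcal C$ is the set of formulas valid in $\mathfrak F_T^\dagger$ for all $T\in\mathcal C$. The class is *elementary* if it is defined by a set of first-order sentences.

A formula is *derivable* from $\Gamma$ if it can be obtained from $\Gamma$, the tautologies and the distribution axioms for the boxes by modus ponens, necessitation and substitution. These rules preserve validity in every Kripke frame. A logic is *finitely axiomatisable* if it is the set of formulas derivable from some finite $\Gamma$.

If the setting contains $\bar{\mathsf B}$ and $\bar{\mathsf E}$, then $[\mathsf U]\psi=[\bar{\mathsf B}]^+[\bar{\mathsf E}]^+[\mathsf B]^+[\mathsf E]^+\psi$ says that $\psi$ holds at all intervals. A *Horn formula* is a conjunction of literals and clauses $[\mathsf U](\lambda_1\land\dots\land\lambda_k\to\lambda)$. Here a literal is $\top$, $\bot$ or a variable, prefixed by any number of boxes and diamonds.

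## 3. Unsatisfiable Horn formulas

Let $n\ge 6$. We write $\Diamond_k$ for $\langle\mathsf E\rangle$ if $k$ is even and for $\langle\mathsf B\rangle$ if $k$ is odd, with dual $\Box_k$. For $0\le k\le n$, the variable $s_k$ marks *segments of level* $k$, which are horizontal for even $k$ and vertical for odd $k$. The variables $h_k$ and $b_k$ mark the *head* and the *body* of a segment. One more variable, $z$, keeps the construction away from the diagonal.

Let $\Psi_n$ be the conjunction of the following formulas:

$$
\begin{aligned}
&h_k\to s_k,\qquad b_k\to s_k,\qquad s_k\to\Box_k(\Diamond_ks_k\to s_k) &&(k\ge0), &&(1)\\
&b_k\to\Diamond_k(b_k\land b_{k-1}),\qquad b_k\land\Diamond_kh_k\to\bot &&(k\ge1), &&(2)\\
&s_k\land s_l\to\bot &&(l-k\ge3\text{ odd},\ (k,l)\ne(n-5,n)), &&(3)\\
&s_0\to[\mathsf E]s_0,\qquad\langle\mathsf E\rangle s_0\to s_0, && &&(4)\\
&b_0\to\langle\mathsf E\rangle z,\quad z\to[\mathsf E]z\land[\mathsf B]z,\quad\langle\mathsf B\rangle z\to z,\quad z\land s_k\to\bot &&(k\ge1). &&(5)
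\end{aligned}
$$

Let $\Phi_n$ be the conjunction of $[\mathsf B]^+[\mathsf E]^+\Psi_n$ and

$$
\begin{aligned}
&\Box_{k+1}^+\big(\Diamond_kb_k\to\Diamond_k(h_k\land b_{k-1})\big)\qquad(1\le k\le n), &&(6)\\
&\langle\mathsf B\rangle\langle\mathsf E\rangle(b_{n-5}\land b_n). &&(7)
\end{aligned}
$$

Replacing $[\mathsf B]^+[\mathsf E]^+$ by $[\mathsf U]$ and naming compound subformulas by fresh variables turns $\Phi_n$ into a Horn formula $\Phi_n^H$ that implies it.

**Theorem 3.1.** *$\Phi_n$ is not satisfiable over any linear order.*

*Proof.* Suppose $\Phi_n$ holds at $\langle x_0,y_0\rangle$. Call the subintervals of $\langle x_0,y_0\rangle$ allowed by the setting *cells*. Then $\Psi_n$ holds at every cell. A *$k$-line* is a row of cells if $k$ is even and a column of cells if $k$ is odd, ordered in the direction of $\Diamond_k$. We use two facts.

- **(f1)** Any point between two $s_k$-cells of a $k$-line is an $s_k$-cell.
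- **(f2)** If $k\ge1$ and $P\models b_k$, then there are cells $P^-\le P\le P^+$ on the $k$-line of $P$ that satisfy $s_k\land b_{k-1}$.

Fact (f1) follows from (1). In (f2), the cell $P^+$ is given by (2), and it satisfies $b_k$. So $\Diamond_kb_k$ holds at the first cell of the line, and (6) gives a cell $P^-\models h_k\land b_{k-1}$. By (2), $P^-$ does not come after $P$.

The next claim says that, in a U-shape formed by three segments, the arm of lower level is at least as long as the other arm.

**Claim 3.2.** *Let $l-k\ge2$ be even and $(k-1,l)\neq(n-5,n)$. Suppose the cells $P,Q$ lie on a $(k+1)$-line, the cells $Q,R$ lie on a $k$-line, and*
$$P\models b_k\land s_{k+1},\qquad Q\models s_{k+1}\land s_l,\qquad R\models s_l .$$
*Then the fourth corner $S$ of the rectangle $PQRS$ is a cell satisfying $s_k$.*

*Proof.* We use induction on $k$. Let $k=0$, $P=\langle x,y\rangle$ and $R=\langle x',y'\rangle$, so that $S=\langle x',y\rangle$. By (5), $z$ holds at some cell $\langle x'',y\rangle$. If $x''\le x'$, then (5) passes $z$ on to $\langle x'',y_0\rangle$, to $\langle x',y_0\rangle$ and to $R$, contrary to $R\models s_l$. So $x'<x''\le y$. Hence $S$ is a cell, and $S\models s_0$ by (1) and (4).

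Let $k>0$, and suppose $S$ is not an $s_k$-cell. By (f2) and (f1), some cell $P'$ between $P$ and $S$ satisfies $s_k\land b_{k-1}$. Apply the induction hypothesis to $P',P,Q$, with $k-1$ and $k+1$ in place of $k$ and $l$. The fourth corner of this rectangle satisfies $s_{k-1}$. It lies between $Q$ and $R$, so it also satisfies $s_l$ by (f1). This contradicts (3). ∎

By (7), some cell $P$ satisfies $b_{n-5}\land b_n$. Using (f2) twice, we find $Q\models s_n\land b_{n-1}$ on the $n$-line of $P$, and $R\models s_{n-1}\land b_{n-2}$ on the $(n-1)$-line of $Q$. Claim 3.2 for $R,Q,P$, with $k=n-2$ and $l=n$, shows that the fourth corner $S$ satisfies $s_{n-2}$. So $S\not\models s_{n-5}$ by (3).

The cells $P$ and $S$ lie on an $(n-5)$-line. By (f2) and (f1), some cell $P'$ between them satisfies $s_{n-5}\land b_{n-6}$. Apply Claim 3.2 to $P',P,Q$, with $k=n-6$ and $l=n$. The fourth corner satisfies $s_{n-6}$. It lies between $Q$ and $R$, so it also satisfies $s_{n-1}$, contrary to (3). ∎

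## 4. Non-finite axiomatisability

**Theorem 4.1.** *Let $\mathcal C$ be an elementary class of linear orders with an infinite member, and let $\Gamma\subseteq\operatorname{Log}\mathcal C$ be finite. Then $\neg\Phi_n$ is not derivable from $\Gamma$ for any sufficiently large $n$. Hence no logic $L\subseteq\operatorname{Log}\mathcal C$ that contains all the $\neg\Phi_n$ is finitely axiomatisable.*

### 4.1. Methodology

We construct frames $\mathfrak G_n$ that satisfy $\Phi_n$ and imitate a real interval frame for many rounds of a step-by-step construction. This general pattern, and the use of finite *networks*, come from algebraic logic; see Hirsch and Hodkinson [2002]. We proceed as follows.

1. We build a real arrangement of rows and columns in the plane, in which inner segments cross only if their levels are adjacent (Section 4.2).
2. We additionally allow the crossing demanded by (7). Finite networks that use it can still be extended by copying the real arrangement up to some depth. Each extension costs three units of depth (Section 4.3).
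3. We turn the allowed crossings into a frame $\mathfrak G_n$ (Section 4.4).
4. By compactness, the validity of a given formula depends on only boundedly many extensions (Section 4.5).

### 4.2. A regular arrangement of lines

Fix $n\ge6$. A *phase* is a triple $\alpha=(k,\varepsilon,m)$, where $0\le k\le n$, $\varepsilon\in\{-,+\}$, $-1\le m\le k$ and $m\equiv k\pmod 2$. Its *level* is $\operatorname{lv}\alpha=k$ and its *depth* is $\operatorname{dp}\alpha=m$. It is *inner* if $m=k$. The phases of level $k$ are linearly ordered by

$$\dots\prec(k,-,k-2)\prec(k,-,k)\prec(k,+,k)\prec(k,+,k-2)\prec\cdots$$

So those of depth at least $d$ form a convex set, for every $d$. The two inner phases will be the head and the body of a segment.

A *crossing* is a pair $\{\alpha,\beta\}$ of phases whose levels have different parity. It is *regular* if, whenever one of the two phases is inner and has level $k$, the other has depth at most $k+1$. It is *admissible* if it is regular or equal to the *exceptional* crossing

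$$\{(n-5,+,n-5),\ (n,+,n)\}.$$

Take two copies of $\mathbb R$, called the *axes*.

**Lemma 4.2.** *There are sets $X$ and $Y$ of rationals, one on each axis, whose members we call columns and rows, or lines. Each line $u$ has a level $\operatorname{lv}u\le n$, odd for columns and even for rows. It also has a non-decreasing step function $g(u,\cdot)$ on the opposite axis, with irrational jumps, whose values are the phases of level $\operatorname{lv}u$. Each such phase $\alpha$ is taken on a non-empty open interval $P_u(\alpha)$. Moreover:*

- **(g1)** *$\{g(u,v),g(v,u)\}$ is regular for every column $u$ and row $v$.*
- **(g2)** *If $\{\alpha,\beta\}$ is regular and $\operatorname{lv}\alpha=\operatorname{lv}u$, then the lines $v\in P_u(\alpha)$ with $g(v,u)=\beta$ accumulate at both ends of $P_u(\alpha)$.*
- **(g3)** *If, in addition, $\beta$ is not inner, then these lines are dense in $P_u(\alpha)$.*
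- **(g4)** *$X$ and $Y$ are densely ordered, and the lines of each level are unbounded in both directions. Any line can be moved to any other line of the same level by a level-preserving order automorphism of $X$ or $Y$.*

*Proof.* We build the arrangement in finite stages, together with a system of nested intervals.

An *address* is a sequence $\sigma=(Z_{-2},Z_{-1},\dots,Z_j)$ of open intervals, with $-2\le j\le n$. Here $Z_{-2}$ is the whole axis of rows and $Z_{-1}$ is the whole axis of columns. We write $\sigma|_i$ for the initial part ending with $Z_i$.

Each address $\sigma$ ending with $Z_j$ has a finite family $F(\sigma)$ of bounded open intervals with irrational endpoints. Their closures are pairwise disjoint and lie in $Z_j$. The addresses are exactly the sequences with $Z_i\in F(\sigma|_{i-2})$ for all $i\ge0$. Families only grow, and an address has an empty family when it first appears.

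A line $u$ of level $k$ has an address $\sigma_u=(Z_{-2},\dots,Z_k)$ with $u\in Z_k$, and an irrational *centre* $c_u\in Z_{k-1}$. We maintain two conditions:

- **(i)** $u$ lies in no member of $F(\sigma_u)$;
- **(ii)** $c_u$ lies in the closure of no member of $F(\sigma_u|_{k-1})$.

We set $g(u,v)=(k,\varepsilon,m)$, where $\varepsilon$ is the sign of $v-c_u$ and $m$ is the largest depth for level $k$ with $v\in Z_{m-1}$. So the inner phases of $u$ fill $Z_{k-1}$, and the function $g(u,\cdot)$ never changes once $u$ is created.

*Property (g1).* Suppose $g(u,v)$ is inner, $\operatorname{lv}u=k$ and $\operatorname{dp}g(v,u)\ge k+3$. Let $\sigma_u=(Z_i)$ and $\sigma_v=(Z'_i)$. For each $i\le k$, the intervals $Z_i$ and $Z_i'$ share the point $u$ or the point $v$. By induction on $i$, they belong to the same family and so coincide. But then $u\in Z'_{k+2}\in F(\sigma_u)$, contrary to (i).

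*Adding a line.* Let $u$ be a line, and let $\{\alpha,\beta\}$ be regular, with $\alpha=(k,\varepsilon,m)$, $\beta=(l,\varepsilon',m')$ and $k=\operatorname{lv}u$. Let $I\subseteq P_u(\alpha)$ be a non-empty open interval. If $\beta$ is inner, assume that $I$ meets no member of $F(\sigma_u|_{m-1})$. We add a line $v\in I$ with $g(v,u)=\beta$.

Pick a rational $v\in I$ that is not yet a line. Define $\sigma_v=(Z'_i)$ for $i=0,\dots,l$ by the following rules, where congruences are modulo 2.

- If $i\equiv l$, put $t=v$. If $i\equiv k$ and $i<m'$, put $t=u$. In either case, $Z'_i$ is the member of $F(\sigma_v|_{i-2})$ containing $t$. If there is none, add one, so short that its closure contains no centre and no line other than $t$.
- If $i\equiv k$ and $i>m'$, then $Z'_i$ is a new member of $F(\sigma_v|_{i-2})$. Place it near an end of $Z'_{i-2}$, beyond all members of this family and all lines and centres in $Z'_{i-2}$. For $i=m'+1$, use the lower end if $\varepsilon'=+$ and the upper end otherwise.

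Place $c_v$ near an end of $Z'_{l-1}$, beyond all members of $F(\sigma_v|_{l-1})$. If $\beta$ is inner, place it beyond $u$ as well, below $u$ if $\varepsilon'=+$ and above $u$ otherwise. Then $g(v,u)=\beta$, and (ii) holds for all lines.

For the old lines, (i) can fail only if we add an interval around $u$ to $F(\sigma_u)$. In that case $\sigma_v|_k=\sigma_u$ and $k+2<m'$. The first condition makes $\alpha$ inner, and then the second contradicts regularity.

It remains to check (i) for $v$. This is clear if $\sigma_v$ contains a newly added interval, since $F(\sigma_v)$ is then empty. In particular, it is clear if $\beta$ is not inner. So let $\beta$ be inner. Then $l\ge m-1$ by regularity, and $\sigma_v|_{m-1}=\sigma_u|_{m-1}$ by construction. If $l=m-1$, then (i) holds by the assumption on $I$. If $l\ge m+1$, the same assumption shows that $Z'_{m+1}$ is newly added.

*Properties (g2) and (g3).* Write $\sigma_u=(Z_i)$. Each end of $P_u(\alpha)$ is of one of three kinds:

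- an end of $Z_{m-1}$;
- an end of $Z_{m+1}\in F(\sigma_u|_{m-1})$, approached from outside;
- the centre $c_u$, in which case $m=k$.

By the conditions on families and (ii), there are intervals $I$ arbitrarily near this end that meet no member of $F(\sigma_u|_{m-1})$. Thus (g2) and (g3) amount to countably many tasks, each of which can be carried out at any stage after its line $u$ appears. We start with one row of level 0 and carry out all tasks in a fair order.

*Property (g4).* For $l\ge1$, a phase of level $l$ and least depth is not inner, and it forms a regular crossing with every phase of the other parity. So, by (g3), the lines of level $l$ are dense in their axis. For $X$, the claim now follows by Cantor's back-and-forth argument for densely coloured orders.

For $Y$, call the intervals that occur as $Z_2$ in addresses *blocks*. They have disjoint closures. Every row of level at least 2 lies in a block, and by (i) no row of level 0 does. Inside a block, all even levels from 2 on are dense.

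Rows of level 0 accumulate at the upper end of every block $K$. Indeed, take a row of level 2 in $K$. By (g2), some column $v$ of level 3 crosses it with both phases inner, and so $K$ occurs in $\sigma_v$. Now apply (g2) to $v$ and the regular crossing $\{(3,+,1),(0,+,0)\}$.

Hence the blocks and the rows of level 0 form a countable order without endpoints in which both kinds are dense. Back-and-forth on this order, and then inside the blocks, gives (g4). ∎

### 4.3. Networks

We write $\alpha\approx_d\alpha'$ if $\alpha=\alpha'$ or both phases have depth at least $d$. A *$d$-network* $(S,f)$ is a finite set $S$ of lines with a phase $f(u,v)$ for all $u,v\in S$ on opposite axes, such that

- **(n1)** $f(u,v)$ has level $\operatorname{lv}u$ and is non-decreasing in $v$;
- **(n2)** $\{f(u,v),f(v,u)\}$ is admissible;
- **(n3)** $f(u,v)\approx_d g(u,v)$.

The next lemma is the heart of the proof.

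**Lemma 4.3.** *Let $(S,f)$ be a $d$-network, where $3\le d\le n-5$.*

*(a) For every line $v\notin S$, it extends to a $(d-3)$-network on $S\cup\{v\}$.*

*(b) Let $u\in S$, and let $\{\alpha,\beta\}$ be admissible with $\operatorname{lv}\alpha=\operatorname{lv}u$. Then, for some $v\notin S$, it extends to a $(d-3)$-network on $S\cup\{v\}$ with $f(u,v)=\alpha$ and $f(v,u)=\beta$. We may require $v$ to be greater than all $w\in S$ with $f(u,w)\preceq\alpha$. Alternatively, we may require it to be less than all $w\in S$ with $f(u,w)\succeq\alpha$.*

*Proof.* We prove (b) with the first requirement; the second is symmetric. Note that both phases of the exceptional crossing have depth at least $d$. For a line $w$, let $H_w$ be the open interval, possibly empty, on which $g(w,\cdot)$ has depth at least $d$.

*Step 1: choosing $v$.* Let $v^-$ be the last line of $S$ with $f(u,v^-)\preceq\alpha$, and let $v^+$ be the first with $f(u,v^+)\succ\alpha$. We use $-\infty$ and $+\infty$ if there are no such lines. We find a line $v$ of level $\operatorname{lv}\beta$ in $J=(v^-,v^+)$ such that $g(u,v)\approx_d\alpha$ and

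$$g(v,u)=\beta,\quad\text{or else}\quad\operatorname{dp}g(v,u)\in\{d-3,d-2\}\ \text{ and }\ \operatorname{dp}\beta\ge d-1.\tag{$*$}$$

Suppose $\operatorname{dp}\alpha<d$. Then $\{\alpha,\beta\}$ is regular. By (n3), for $w\in S$ we have $f(u,w)\preceq\alpha$ iff $g(u,w)\preceq\alpha$. So $J$ contains a final part of $P_u(\alpha)$, and (g2) gives $v\in J$ with $g(u,v)=\alpha$ and $g(v,u)=\beta$.

Suppose $\operatorname{dp}\alpha\ge d$. By (n3), $v^-$ is not above $H_u$ and $v^+$ is not below $H_u$. So $J$ meets $P_u(\alpha')$ for some $\alpha'$ of depth at least $d$. Choose a phase $\beta'$ as follows.

- If $\operatorname{dp}\beta\le d-2$, put $\beta'=\beta$. This phase is not inner, since $\{\alpha,\beta\}$ is regular and $\operatorname{dp}\alpha\ge d$.
- Otherwise, let $\beta'$ have the level of $\beta$ and depth $d-3$ or $d-2$. Again it is not inner.

In both cases $\{\alpha',\beta'\}$ is regular, because $\operatorname{dp}\beta'<d\le\operatorname{lv}u$. By (g3), there is $v\in J\cap P_u(\alpha')$ with $g(v,u)=\beta'$.

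*Step 2: the old lines at $v$.* Put $f(u,v)=\alpha$. Let $w\ne u$ be a line of $S$ on the axis of $u$. If $v\notin H_w$, or if $H_w$ contains no line of $S$, put $f(w,v)=g(w,v)$. Otherwise put $f(w,v)=f(w,v')$, where $v'\in S\cap H_w$ is chosen so that no line of $S$ lies between $v$ and $v'$. Then (n1) holds for the old lines, and $f(w,v)\approx_dg(w,v)$.

*Step 3: the new line.* Let $l=\operatorname{lv}v$.

Suppose $l\le d-2$. Put $f(v,w)=g(v,w)$ for all $w$. Then $f(v,u)=\beta$ by $(*)$, and we only need to check (n2) for $w\neq u$. If $f(w,v)=g(w,v)$, it follows from (g1). Otherwise $\operatorname{dp}g(w,v)\ge d>l+1$, so $g(v,w)$ is not inner by (g1). Its depth is less than $d\le\operatorname{lv}w$, so the crossing is regular.

Suppose $l\ge d-1$. Let $e\in\{d-3,d-2\}$ have the parity of $l$, and let $K$ be the set of $w\in S$ with $\operatorname{dp}g(v,w)\ge e$. Put $f(v,w)=g(v,w)$ for $w\notin K$. For $w\in K$, put

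$$f(v,w)=\begin{cases}(l,-,e)&\text{if }w<u,\\ \beta&\text{if }w=u,\\ (l,+,e)&\text{if }w>u.\end{cases}$$

By $(*)$, we have $\operatorname{dp}\beta\ge e$ if $u\in K$, and $g(v,u)=\beta$ if $u\notin K$. So $f(v,u)=\beta$, condition (n1) holds, and $f(v,w)\approx_{d-3}g(v,w)$.

Let $w\ne u$. Then $f(v,w)$ is not inner, and its depth is at most $e$ and at most $\operatorname{dp}g(v,w)$. If $f(w,v)=g(w,v)$, the crossing is regular by (g1). Otherwise $\operatorname{lv}w\ge d>e$, and it is regular again.

For (a), carry out Steps 2 and 3 with no line $u$, using $(l,+,e)$ on all of $K$. ∎

### 4.4. The frames $\mathfrak G_n$

We first choose a suitable timeline in $\mathcal C$.

**Lemma 4.4.** *The class $\mathcal C$ contains an order $T=T^-+\sum_{q\in\mathbb Q}M+T^+$ with $T^-$, $M$ and $T^+$ non-empty.*

*Proof.* Add Skolem functions to the theory of an infinite member of $\mathcal C$. By the theorem of Ehrenfeucht and Mostowski [1956], this theory has a model $T$ generated by a sequence of distinct indiscernibles $(a_q)_{q\in\mathbb Q}$, and every order automorphism of $\mathbb Q$ extends to an automorphism of $T$. We may assume that the sequence is increasing.

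Let $t$ be the value of a term in $a_{q_1},\dots,a_{q_r}$. Whether $a_q<t$ holds depends only on the position of $q$ relative to the $q_i$. So $c(t)=\sup\{q\mid a_q<t\}$ is rational or $\pm\infty$. The map $c$ is monotone and $c(a_q)=q$. Translations of $\mathbb Q$ show that the sets $c^{-1}(q)$, for $q\in\mathbb Q$, are all isomorphic. This gives the decomposition. Since $\mathbb Q\cong\mathbb Q+\mathbb Q+\mathbb Q$, we can make $T^-$ and $T^+$ non-empty. ∎

By (g4), we may identify the index order $\mathbb Q$ with $X$ followed by the *reverse* of $Y$. A point of $T$ outside $T^-\cup T^+$ is then a pair $(u,\mu)$, where $u$ is a line and $\mu\in M$. We say that it *lies over* $u$.

The level-preserving order automorphisms of $X$ and of $Y$ generate a group that acts on $T$ by moving $u$. It fixes $\mu$ and all points of $T^-\cup T^+$. An interval is *central* if its left endpoint lies over a column and its right endpoint lies over a row.

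The basic frame $\mathfrak G_n$ has two kinds of worlds:

- the orbits of non-central intervals;
- the *central worlds* $(o,\alpha,\beta)$, where $o$ is the orbit of a central interval and $\{\alpha,\beta\}$ is admissible, with $\alpha$ of the level of its row and $\beta$ of the level of its column.

We put $w\,\mathsf E\,w'$ if $i\,\mathsf E\,i'$ for some intervals $i,i'$ in the orbits of $w,w'$, and also $\alpha\preceq\alpha'$ in case both worlds are central. The relation $\mathsf B$ is defined in the same way, with $\beta\preceq\beta'$. The orbits play much the same role as the zones of Bresolin et al. [2017].

**Lemma 4.5.** *Some model on $\mathfrak G_n^\dagger$ makes $\Psi_n$ true at every world and $\Phi_n$ true at some world.*

*Proof.* At a central world, make $h_k$ true if one of its phases is $(k,-,k)$, make $b_k$ true if one of them is $(k,+,k)$, and make $s_k$ true in either case. Make $s_0$ true also at the non-central worlds whose right endpoint lies over a row of level 0. Make $z$ true at the worlds whose left endpoint lies over a row or in $T^+$.

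All phases of level 0 are inner. So $s_0$ depends only on the right endpoint, which gives (4), and (1) for $k=0$. For $k\ge1$, any world on a $\Diamond_k$-path between two central worlds is central, and the inner phases are convex. This gives (1).

The first formula in (2) holds because $\{(k,+,k),(k-1,+,k-1)\}$ is regular and the lines of level $k-1$ are unbounded. The second holds because $(k,-,k)\prec(k,+,k)$. Formula (3) holds because the only admissible crossing of inner phases with non-adjacent levels is the exceptional one. Formula (5) is immediate, as $Y$ has no endpoints and $z$ is false at all central worlds.

Let $r$ be the orbit of an interval from $T^-$ to $T^+$. The exceptional crossing gives (7) at $r$. For (6), note that every world reached from $r$ by $\Box_{k+1}^+$ is non-central. If such a world sees $b_k$ by $\Diamond_k$, then it has an endpoint over a line of level $k$. So it also sees a central world with the regular crossing $\{(k,-,k),(k-1,+,k-1)\}$.

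All witnesses used here can be chosen non-punctual, and the argument is the same for both readings of $\mathsf B$ and $\mathsf E$. ∎

Given a network $(S,f)$, let $T_S$ consist of $T^-$, $T^+$ and the points over lines of $S$. Label each interval $i$ of $T_S$ by a world $\lambda(i)$, as follows. If $i$ is non-central, $\lambda(i)$ is its orbit. If $i$ is central, with column $v$, row $u$ and orbit $o$, then $\lambda(i)=(o,f(u,v),f(v,u))$.

By (n1) and the reversal of $Y$, the map $\lambda$ preserves $\mathsf B$ and $\mathsf E$, and so their converses. Extending the network does not change existing labels.

**Lemma 4.6.** *Let $(S,f)$ be a $d$-network with $3\le d\le n-5$. Let $i$ be an interval of $T_S$, let $\mathsf R\in\{\mathsf B,\mathsf E,\bar{\mathsf B},\bar{\mathsf E}\}$, and suppose $\lambda(i)\,\mathsf R\,w'$. Then some $(d-3)$-network extending $(S,f)$ has an interval $i'$ with $i\,\mathsf R\,i'$ and $\lambda(i')=w'$.*

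*Proof.* By the definition of $\mathsf R$ and the group action, $i\,\mathsf R\,i''$ for some $i''$ in the orbit of $w'$. If $w'$ is non-central, take $i'=i''$, adding the line under its new endpoint by Lemma 4.3(a) if necessary.

Let $w'$ be central. The endpoint shared by $i$ and $i''$ lies over some $u\in S$. Apply Lemma 4.3(b) to $u$ and the crossing of $w'$, obtaining a line $v$. Let $i'$ be the result of replacing the other endpoint $(v'',\mu)$ of $i''$ by $(v,\mu)$. By (g4), $i'$ is in the orbit of $i''$, and so $\lambda(i')=w'$.

If $i$ is non-central, its other endpoint lies on the same side of $(v,\mu)$ as of $(v'',\mu)$, so $i\,\mathsf R\,i'$. If $i$ is central, its other endpoint lies over some $v_0\in S$. By the definition of $\mathsf R$, the new phase of $u$ is $\succeq f(u,v_0)$ for $\mathsf R\in\{\mathsf B,\mathsf E\}$, and $\preceq f(u,v_0)$ for the converses. So Lemma 4.3(b) lets us choose $v>v_0$ or $v<v_0$, respectively. Again $i\,\mathsf R\,i'$. ∎

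### 4.5. Proof of Theorem 4.1 and consequences

**Lemma 4.7.** *If a basic formula $\varphi$ is valid in $\mathfrak F_{T'}$ for all $T'\in\mathcal C$, then it is valid in $\mathfrak G_n$ for all sufficiently large $n$.*

*Proof.* Treat the variables of $\varphi$ as binary predicates. By first-order compactness, there is a sentence $\theta$, true throughout $\mathcal C$, such that $\varphi$ is valid over every linear order satisfying $\theta$. We assume that $\theta$ is written with $\neg,\land,\exists$, and $\varphi$ with $\neg,\land$ and diamonds.

Take a predicate $P_\chi$ for each subformula $\chi$ of $\theta$, a binary predicate $Q_\psi$ for each subformula $\psi$ of $\varphi$, and constants $c_1,c_2$. Let $\Delta$ be the universal theory stating that

- $<$ is a linear order;
- the $P_\chi$ obey the truth conditions of first-order logic, with a Skolem function providing the witness for each quantifier;
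- the $Q_\psi$ obey the modal truth conditions on intervals, with a Skolem function providing the new endpoint for each diamond;
- $P_\theta$, $c_1\le c_2$ and $\neg Q_\varphi(c_1,c_2)$ hold.

By the choice of $\theta$, the theory $\Delta$ has no model. By Herbrand's theorem, some finite set $\Delta_0$ of its ground instances has no model. List $c_1$, $c_2$ and the other terms and subterms of $\Delta_0$ as $t_1,\dots,t_r$, with subterms first.

Let $n\ge3r+8$, and suppose $\varphi$ is false at a world $w$ of some model on $\mathfrak G_n$. Interpret $P_\chi$ by truth in $T$. Let $Q_\psi$ hold of a labelled interval $i$ if $\psi$ is true at $\lambda(i)$. Starting from the empty $(n-5)$-network, we assign points of $T$ to $t_1,\dots,t_r$ in turn.

Two applications of Lemma 4.3 give an interval labelled $w$, whose endpoints we assign to $c_1$ and $c_2$. If $w$ is central, we add its row by (a) and its column by (b), and use (g4).

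Every later term is a Skolem function applied to points already chosen. We reuse the earlier value if the same function has been applied to the same points. Otherwise:

- a required witness for a quantifier is chosen in $T$, and its line, if any, is added by Lemma 4.3(a);
- a required witness for a diamond is given by Lemma 4.6;
- if no witness is required, we use the value of $c_1$.

There are at most $r$ extensions, each lowering $d$ by 3. So the two lemmas apply throughout.

Let $(S,f)$ be the final network. Define the Skolem functions arbitrarily on the remaining tuples of $T_S$. The instances in $\Delta_0$ that demand witnesses hold by construction. The others hold because $T\models\theta$, the map $\lambda$ preserves the four relations, and $\varphi$ is false at $w$. So $\Delta_0$ has a model, which is a contradiction. ∎

*Proof of Theorem 4.1.* Let $\gamma$ be the conjunction of $\Gamma$. By $(\dagger)$ and Lemma 4.7, $\gamma$ is valid in $\mathfrak G_n^\dagger$ for all sufficiently large $n$. So is every formula derivable from $\Gamma$. By Lemma 4.5, $\neg\Phi_n$ is not valid in $\mathfrak G_n^\dagger$. ∎

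**Corollary 4.8.** *For an elementary class $\mathcal C$ of linear orders, $\operatorname{Log}\mathcal C$ is finitely axiomatisable if and only if there is a finite bound on the size of the members of $\mathcal C$. In particular, the logics of all linear orders, of the dense orders, of the discrete orders and of $\mathbb Q$ are not finitely axiomatisable. Neither is the logic of the partial orders with linear intervals.*

*Proof.* If there is no bound, then $\mathcal C$ has an infinite member by compactness, and Theorems 3.1 and 4.1 apply. If there is a bound, then $\operatorname{Log}\mathcal C$ corresponds to the equational theory of a single finite Boolean algebra with operators. Baker's [1977] theorem says that a finite algebra of finite signature in a congruence-distributive variety has a finite equational basis, and this applies here.

By the Löwenheim–Skolem theorem and Cantor's theorem, the logic of $\mathbb Q$ is that of the dense orders without endpoints. Finally, $\Phi_n$ speaks only about the subintervals of one interval. So $\neg\Phi_n$ is valid in every partial order whose closed intervals are linear, which are the structures of Halpern and Shoham [1991]. Their logic is contained in that of all linear orders, so Theorem 4.1 applies. ∎

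The result also survives the addition of rules without side conditions.

**Corollary 4.9.** *Suppose the setting contains $\bar{\mathsf B}$ and $\bar{\mathsf E}$, and let $\mathcal C$ be an elementary class with an infinite member.*

*(a) For every finite $\Gamma\subseteq\operatorname{Log}\mathcal C$, there is a Horn formula that is unsatisfiable over all linear orders and whose negation is not derivable from $\Gamma$.*

*(b) No finite set of axioms and rules $\varphi/\psi$, used with arbitrary substitution instances, derives exactly $\operatorname{Log}\mathcal C$.*

*Proof.* (a) The formula $\Phi_n^H$ is unsatisfiable by Theorem 3.1. It is satisfiable in $\mathfrak G_n^\dagger$: in the model of Lemma 4.5, interpret each fresh variable as the formula it names. Now argue as for Theorem 4.1.

(b) We use the standard unification argument for logics with a universal modality. Several premises can be conjoined, so let $\varphi/\psi$ be a rule of such a calculus. If no substitution instance of $\varphi$ is in $\operatorname{Log}\mathcal C$, the rule is never applied. Otherwise let $\sigma\varphi\in\operatorname{Log}\mathcal C$, and put

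$$\tau p=([\mathsf U]\varphi\land p)\lor(\neg[\mathsf U]\varphi\land\sigma p).$$

In each interval model, $\tau$ acts as the identity if $[\mathsf U]\varphi$ holds, and as $\sigma$ otherwise. So $\tau\varphi\in\operatorname{Log}\mathcal C$, and the rule gives $\tau\psi\in\operatorname{Log}\mathcal C$. It follows that $[\mathsf U]\varphi\to\psi\in\operatorname{Log}\mathcal C$. This axiom simulates the rule by necessitation and modus ponens. So $\operatorname{Log}\mathcal C$ would be finitely axiomatisable, contrary to Corollary 4.8. ∎

## 5. Conclusions and open problems

We have determined which elementary classes of linear orders have a finitely axiomatisable HS-logic: only those of bounded finite size. The answer does not depend on the reading of Allen's relations, on the presence of punctual intervals, or on which operators accompany *Begins* and *Ends*. So a finite complete calculus for HS needs rules with side conditions, such as Venema's.

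Bresolin et al. [2017] showed that Horn formulas with diamonds already make HS undecidable. Corollary 4.9 shows that Horn formulas also suffice to defeat every finite set of axioms.

Our proof leaves the following questions open.

**Question 1.** Can the logic of all linear orders be axiomatised by infinitely many formulas in finitely many variables? Can it be axiomatised by Sahlqvist formulas, as $\mathbf{Diff}\times\mathbf{Diff}$ can [Hampson et al. 2020]?

**Question 2.** Is there a non-elementary class of linear orders of unbounded size whose HS-logic is finitely axiomatisable?

**Question 3.** Which fragments of HS that lack *Begins* or *Ends* are finitely axiomatisable?
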